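\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ot}{\bar{\otimes}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\begin{flushleft}
{\Large Periodic cyclic homology of $S(GL(n))$ by a homotopy of polynomials}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Brodzki and Plymen that the periodic cyclic
homology of the Schwartz algebra of $p$-adic $GL(n)$ is the direct limit of that of its
bi-invariant subalgebras, and equals the compactly supported de Rham cohomology of the
tempered dual. An explicit homotopy of polynomials reduces both statements to the case
of tori. No Hochschild homology of an orbifold has to be computed.
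\end{abstract}

\section{Inductive limits and cyclic homology}

Write $G=GL(n,F)$, where $F$ is a non-archimedean local field with ring of integers
$\mathfrak o$ and maximal ideal $\mathfrak p$. The Schwartz algebra $S(G)$ is the
inductive limit, over the compact open subgroups $K$, of the Fr\'echet algebras $S(G//K)$
of rapidly decreasing $K$-bi-invariant functions. It is enough to use the subgroups
$K_m=1+\mathfrak p^mM_n(\mathfrak o)$, $m\geq1$.

Tensor powers are formed with the completed inductive tensor product $\ot$, which on
Fr\'echet spaces is the completed projective one. For a locally convex algebra $A$, let
$(C(A),b,B)$ be the usual mixed complex of noncommutative differential forms, with
$C_0(A)=A$ and $C_q(A)=A^{\ot(q+1)}\oplus A^{\ot q}$ for $q\geq1$. It is functorial for
continuous homomorphisms, unital or not. The periodic homology $HP_*$ of a mixed complex
$(C_q)_{q\geq0}$ is the homology of $b+B$ on
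$$
\textstyle\prod_q C_{2q}\ \rightleftarrows\ \prod_q C_{2q+1},
$$
and $HP_*(A,\ot)$ is that of $C(A)$. For Fr\'echet algebras we write $HP_*(A)$.

\begin{lemma}\label{chains}
In each degree, $C(S(G))=\varinjlim C(S(G//K_m))$.
\end{lemma}

\begin{proof}
Averaging over $K_m\times K_m$ projects $S(G//K_{m+1})$ continuously onto $S(G//K_m)$.
So $S(G)$ is a locally convex direct sum of Fr\'echet spaces, with partial sums
$S(G//K_m)$. Now $\ot$ commutes with direct sums, by its universal property for separately
continuous bilinear maps and the completeness of a direct sum of complete spaces
\cite[I, \S3]{Gr}.
\end{proof}

The difficulty is that the products defining $HP_*$ do not commute with direct limits.
Brodzki and Plymen \cite{BP1} meet it with a continuity theorem, which requires the
Hochschild homology of $S(G//K)$ to vanish above a fixed degree. To check this they
construct, from normalized intertwining operators, a Morita equivalence with sums of
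orbifold algebras $C^\infty(X)^W$. They then invoke Wassermann's work \cite{Was} for the
Hochschild and periodic homology of these algebras. Solleveld \cite{So1} treats $S(G//K)$
for every reductive $p$-adic group by smooth homotopies, equivariant triangulations and
excision. His later papers \cite{So2,So3} reach $S(G)$ in that generality, at much
greater length.

Here we replace each orbifold by a torus, at the level of chains. The limit then becomes a
limit of de Rham complexes of length at most $n$, where the products are finite.
We use four standard facts. A \emph{quasi-isomorphism} is a map of mixed complexes which
is bijective on $b$-homology.

\begin{enumerate}
\item[(a)] A quasi-isomorphism is bijective on $HP_*$. Indeed its cone is $b$-acyclic, so
for a periodic cycle $x$ of the cone one can solve $(b+B)y=x$ degree by degree, starting
from the bottom.

\item[(b)] \emph{Morita invariance} \cite[1.2.7]{Lo}. If $e$ is an idempotent in a unital
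Fr\'echet algebra $A$ and $AeA=A$, then $C(eAe)\to C(A)$ is a quasi-isomorphism. (The maps
and homotopies in the algebraic proof are continuous, so they extend to the completed
tensor products.)

\item[(c)] \emph{Homotopy invariance} \cite{Co,Go}. A smooth homotopy, that is, a
continuous homomorphism of Fr\'echet algebras $\Phi:A\to C^\infty([0,1],A')$, gives
operators $h:C_q(A)\to C_{q-1}(A')\oplus C_{q+1}(A')$, natural in $\Phi$, such that
$(b+B)h+h(b+B)=C(\Phi_1)-C(\Phi_0)$. This is the Cartan formula \cite[4.1.8]{Lo} for the
derivation $d/dt$, integrated over $[0,1]$.

\item[(d)] \emph{Connes' theorem} \cite[II, Lemma 45 and Theorem 46]{Co}. For a compact
manifold $Y$, the map
$\mu(f_0\,df_1\cdots df_q)=\frac1{q!}f_0\,df_1\wedge\dots\wedge df_q$ is a
quasi-isomorphism from $C(C^\infty(Y))$ to $(\Omega(Y),0,d)$. We need it only for finite
disjoint unions of tori.
\end{enumerate}

\section{Smooth symmetric functions}

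Let $\T$ be the unit circle. Morton \cite{Mo} showed that $\T^k/S_k$ has the homotopy type
of $\T$, a fact applied to the dual of $GL(n)$ in \cite{BP2}. We need a homotopy which
preserves smooth functions. For $a\in\T^k$ and $0\leq t\leq1$ consider the monic polynomial
$$
P_{t,a}(z)=\frac{\prod_i(z-ta_i)+\prod_i(tz-a_i)}{1+t^k}
=z^k+\sum_{j=0}^{k-1}c_j(t,a)z^j .
$$
The $c_j$ are smooth, and symmetric in $a$. With $\delta(a)=\prod_i(-a_i)$ we have
$$
P_{1,a}(z)=\prod_i(z-a_i),\qquad P_{0,a}(z)=z^k+\delta(a).
$$
The next lemma is the classical argument which locates the zeros of paraorthogonal
polynomials; see \cite[\S2.2]{Si}.

\begin{lemma}\label{roots}
For $t<1$ the polynomial $P_{t,a}$ has $k$ distinct roots, all on $\T$.
\end{lemma}

\begin{proof}
Each map $z\mapsto(z-ta_i)/(tz-a_i)$ sends $\T$ to $\T$ and has degree one, as one sees by
letting $t$ decrease to $0$. Their product has degree $k$, so it takes the value $-1$ at
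$k$ distinct points of $\T$ at least. These points are roots of $P_{t,a}$.
\end{proof}

Now let $W=S_{k_1}\times\dots\times S_{k_r}$ act on $X=\T^{k_1}\times\dots\times\T^{k_r}$
by permuting the coordinates within each block, and put $R=C^\infty(X)^W$. Applying
$\delta$ to each block gives an invariant map $\delta:X\to\T^r$.

\begin{theorem}\label{homotopy}
{\rm(1)} There is a continuous homomorphism $\rho:R\to C^\infty(\T^r)$ such that
$\rho\delta^*$ is the identity and $\delta^*\rho$ is smoothly homotopic to the identity.

{\rm(2)} The map $\delta^*:H^*(\T^r)\to H^*(X)^W$ on de Rham cohomology is an isomorphism.
\end{theorem}

\begin{proof}
(1) First let $r=1$. For $f\in R$ define
$$
(\rho f)(u)=f(\text{roots of }z^k+u),\qquad (\Phi f)(t,a)=f(\text{roots of }P_{t,a}).
$$
Then $\rho$ is a continuous homomorphism to $C^\infty(\T)$ with $\rho\delta^*=\mathrm{id}$,
and $\Phi$ is a homomorphism with $\Phi_0=\delta^*\rho$ and $\Phi_1=\mathrm{id}$. The
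function $\Phi f$ is continuous on $[0,1]\times X$ and symmetric in $a$. It is smooth for
$t<1$, where the roots are simple.

Smoothness at $t=1$ is an instance of Glaeser's theorem on symmetric functions \cite{Gl},
and can be checked directly. Write $df=\sum_i\partial_if\,dz_i$, where $z_i$ are the
coordinates on $\T^k$. Differentiating the equations $P_{t,a}(z_i)=0$ gives, for $t<1$,
\begin{equation}\label{chain}
d(\Phi f)=\sum_j\Phi(D_jf)\,dc_j,\qquad\text{where}\quad
D_jf=-\sum_i\frac{z_i^j\,\partial_if}{\prod_{l\neq i}(z_i-z_l)} .
\end{equation}
The function $D_jf$ is symmetric. Its product with $\prod_{i<l}(z_i-z_l)$ is smooth on $X$
and alternating, so it vanishes on every hypersurface $z_i=z_l$. By Hadamard's lemma we
can divide out the factors $z_i-z_l$ one at a time: each quotient is smooth, and by
continuity it still vanishes on the remaining hypersurfaces. Hence $D_jf\in R$.

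We may therefore iterate (\ref{chain}). Every partial derivative of $\Phi f$ is a finite
sum of terms $s\cdot\Phi g$, with $g\in R$ and $s$ smooth on $[0,1]\times X$, and so it
extends continuously to $t=1$. Thus $\Phi$ maps $R$ to
$C^\infty([0,1]\times X)^W=C^\infty([0,1],R)$. It is continuous by the closed graph theorem.

For general $r$, define $\rho$ and $\Phi$ by taking roots in every block at once. The
proof is unchanged, with the sum in (\ref{chain}) running over the coefficients of all $r$
polynomials.

(2) $H^*(X)$ is the exterior algebra on the angular forms $d\theta_i$. An invariant element
contains no monomial with two indices from the same block, because their transposition
changes the sign of that monomial. So the invariants form the exterior algebra on the $r$
block sums $\sum d\theta_i$, which are the pull-backs of the angular forms of $\T^r$.
\end{proof}

\section{The Schwartz algebra of $GL(n)$}

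A component $\alpha$ of the tempered dual of $G$ is given by a Levi subgroup
$M=\prod_{i=1}^rGL(n_i)^{k_i}$ and a discrete series representation
$\sigma=\bigotimes_i\sigma_i^{\otimes k_i}$, where no $\sigma_i$ is an unramified twist of
another. Note that $r\leq n$. Let $\Psi$ be the torus of unitary unramified characters of
$M$, and let $\Psi_\sigma$ be the finite subgroup fixing the class of $\sigma$. Then
$X=\Psi/\Psi_\sigma\cong\prod_i\T^{k_i}$ and $W=\prod_iS_{k_i}$ are as in Section 2, and
$R=C^\infty(\Psi)^\Gamma$ with $\Gamma=\Psi_\sigma\rtimes W$. The unitary representations
$\pi_\chi$ induced from $\sigma\otimes\chi$, $\chi\in\Psi$, are realized on a single space
$V$, on which the action of $GL(n,\mathfrak o)$ does not depend on $\chi$. We attach the
subscript $\alpha$ to these objects when the component varies.

Three results from representation theory are used. The first two underlie \cite{BP1} as
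well. The third takes the place of the normalization of intertwining operators.

\begin{enumerate}
\item[(i)] Each $\pi_\chi$ is irreducible and generic, and $\chi\mapsto\pi_\chi$ identifies
the component with $\Psi/\Gamma=X/W$ \cite{J1,Ze,Pl}.

\item[(ii)] \emph{The Plancherel theorem} (\cite{Mi}, \cite[VII.2.5, VIII.1.1]{Wal}; see
also \cite[Theorem 10]{So1}). For $K$ open in $GL(n,\mathfrak o)$, the spaces $V_\alpha^K$
are finite-dimensional and all but finitely many are zero. The Fourier transform
$f\mapsto(\pi_\chi(f))_\chi$ is an isomorphism of Fr\'echet algebras
$S(G//K)\cong\bigoplus_\alpha A_\alpha^K$. Here $A_\alpha^K$ consists of the smooth maps
$a:\Psi\to\End V^K$ such that $a(\gamma\chi)u=ua(\chi)$ for all $\chi\in\Psi$,
$\gamma\in\Gamma$ and all unitary equivalences $u:\pi_\chi\to\pi_{\gamma\chi}$.

\item[(iii)] \emph{Newvectors} \cite[\S5]{JPS}, \cite{J2}. Let $J_c$ be the group of
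matrices in $GL(n,\mathfrak o)$ whose last row is $(0,\dots,0,1)$ modulo $\mathfrak p^c$.
For every irreducible generic representation of $G$ there is a $c\geq0$ for which the
$J_c$-fixed vectors form a line.
\end{enumerate}

For each component choose $c=c_\alpha$ with $\dim V^{J_c}=1$, and let $e$ be the orthogonal
projection onto this line. It does not depend on $\chi$. Rank-one projections are used in
the same way for the $C^*$-algebras of Lie groups in \cite{Hi} and \cite[\S3.1]{Af}.

\begin{lemma}\label{corner}
Let $K\subset J_c$ and $A=A_\alpha^K$. Then $e\in A$, the map $f\mapsto fe$ is an
isomorphism of $R$ onto $eAe$, and $AeA=A$.
\end{lemma}

\begin{proof}
Since $e$ is the average of $\pi_\chi$ over $J_c$, it commutes with every $u$, so $e\in A$.
As $e$ has rank one, $eAe$ consists of those maps $fe$, $f\in C^\infty(\Psi)$, which lie
in $A$. The condition for this is that $f$ be $\Gamma$-invariant.

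Since $\pi_\chi$ is irreducible, $V^K$ is a simple $S(G//K)$-module under $\pi_\chi$. By
Burnside's theorem, evaluation at $\chi$ maps $A$ onto the simple algebra $\End V^K$. So
the ideal $AeA$ contains an element with value $1$ at $\chi$. By compactness it contains
elements $a_1,\dots,a_N$ such that at each point of $\Psi$ one of them is invertible. Now
$A$ is closed under pointwise adjoints and inverses, so $\sum a_i^*a_i$ lies in $AeA$ and
is invertible in $A$.
\end{proof}

\begin{theorem}\label{main}
The natural map $\varinjlim HP_*(S(G//K))\to HP_*(S(G),\ot)$ is an isomorphism.
\end{theorem}

\begin{proof}
If $c_\alpha\leq m$ then $K_m\subset J_{c_\alpha}$ and $V_\alpha^{K_m}\neq0$. By (ii) there
are finitely many such $\alpha$. Put
$$
Y_m=\bigsqcup_{c_\alpha\leq m}\T^{r_\alpha},\qquad
R_m=\bigoplus_{c_\alpha\leq m}R_\alpha,\qquad
A_m=\bigoplus_{c_\alpha\leq m}A_\alpha^{K_m},\qquad Y=\bigcup_mY_m .
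$$
We have maps of mixed complexes
\begin{equation}\label{zigzag}
(\Omega(Y_m),0,d)\xleftarrow{\ \mu\ }C(C^\infty(Y_m))\xrightarrow{\ \delta^*\ }C(R_m)
\xrightarrow{\,f\mapsto fe\,}C(A_m).
\end{equation}
The first is a quasi-isomorphism by (d), and the last by (b) and Lemma \ref{corner}. By (c)
and Theorem \ref{homotopy}, the middle map has the inverse $\rho$, up to a homotopy $h$
which changes degrees by $\pm1$ and therefore acts on the periodic complex. With (a), it
follows that all three maps are bijective on $HP_*$.

The maps in (\ref{zigzag}) commute with the passage from $m$ to $m+1$, which is extension
by zero. So do $\rho$ and $\Phi$, and hence so does $h$. Take the direct limit of
(\ref{zigzag}) in each degree. The outer maps remain quasi-isomorphisms, since homology
commutes with direct limits, and the middle map keeps its homotopy inverse. So the three
limit maps are also bijective on $HP_*$.

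By (ii), for each $m$ we have $A_m\subset S(G//K_m)\subset A_{m'}$ when $m'$ is large.
Hence $\varinjlim HP_*(A_m)=\varinjlim HP_*(S(G//K))$, and $\varinjlim C(A_m)=C(S(G))$ by
Lemma \ref{chains}. At the left end of (\ref{zigzag}) the limit is the complex
$(\Omega_c(Y),0,d)$ of compactly supported forms. It vanishes above degree $n$, so its
periodic homology is $H_c^{\rm ev/odd}(Y)$. We obtain a commutative square
\begin{equation}\label{square}
\begin{array}{ccc}
\varinjlim H^{\rm ev/odd}(Y_m)&\longrightarrow&H_c^{\rm ev/odd}(Y)\\[2pt]
\big\downarrow{\scriptstyle\cong}&&\big\downarrow{\scriptstyle\cong}\\[2pt]
\varinjlim HP_*(S(G//K))&\longrightarrow&HP_*(S(G),\ot).
\end{array}
\end{equation}
Its top arrow is the identity map of $\bigoplus_\alpha H^{\rm ev/odd}(\T^{r_\alpha})$.
\end{proof}

As in \cite{BP1}, the de Rham cohomology of $X/W$ means $H^*(X)^W$. The components are
compact, so the compactly supported de Rham cohomology of the tempered dual is
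$\bigoplus_\alpha H^*(X_\alpha)^{W_\alpha}$.

\begin{theorem}\label{deRham}
The groups $HP_0(S(G),\ot)$ and $HP_1(S(G),\ot)$ are isomorphic, respectively, to the even
and odd parts of the compactly supported de Rham cohomology of the tempered dual of $G$.
\end{theorem}

\begin{proof}
Combine the right-hand arrow of (\ref{square}) with Theorem \ref{homotopy}(2).
\end{proof}

\noindent\emph{Remark.} Theorems \ref{main} and \ref{deRham} are Theorems 6 and 7 of
\cite{BP1}. The general continuity theorem \cite[Theorem 3]{BP1} was not needed, but it
too follows by passing to bounded complexes. It states that
$HP_*(A,\ot)=\varinjlim HP_*(A_m)$ whenever $A$ is the strict inductive limit of nuclear
Fr\'echet algebras $A_m$ whose Hochschild homology vanishes above a fixed degree $N$. As in
\cite{BP1}, nuclearity makes the tensor powers of the $A_m$ strict systems, with complete
limits, so $C(A)=\varinjlim C(A_m)$ by \cite[I, Prop.~14]{Gr}. Divide each complex by its
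$b$-acyclic mixed subcomplex $bC_{N+1}\oplus\bigoplus_{q>N}C_q$. This commutes with the
limit and, by (a), does not change $HP_*$. The quotients vanish above degree $N$, so their
$HP_*$ commutes with the limit.

{\footnotesize
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{Af} A.~Afgoustidis, On the analogy between real reductive groups and Cartan motion
groups. III: A proof of the Connes--Kasparov isomorphism, arXiv:1602.08891.
\bibitem{BP1} J.~Brodzki, R.~Plymen, Periodic cyclic homology of certain nuclear algebras,
C.~R. Acad. Sci. Paris 329 (1999), 671--676.
\bibitem{BP2} J.~Brodzki, R.~Plymen, Complex structure on the smooth dual of $GL(n)$,
Doc. Math. 7 (2002), 91--112.
\bibitem{Co} A.~Connes, Non-commutative differential geometry, Publ. Math. IH\'ES 62
(1985), 257--360.
\bibitem{Gl} G.~Glaeser, Fonctions compos\'ees diff\'erentiables, Ann. of Math. 77 (1963),
193--209.
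\bibitem{Go} T.~Goodwillie, Cyclic homology, derivations, and the free loopspace, Topology
24 (1985), 187--215.
\bibitem{Gr} A.~Grothendieck, Produits tensoriels topologiques et espaces nucl\'eaires,
Mem. Amer. Math. Soc. 16 (1955).
\bibitem{Hi} N.~Higson, The Mackey analogy and $K$-theory, Contemp. Math. 449 (2008),
149--172.
\bibitem{J1} H.~Jacquet, Generic representations, in: Non-commutative harmonic analysis,
Lecture Notes in Math. 587, Springer, 1977.
\bibitem{J2} H.~Jacquet, A correction to \emph{Conducteur des repr\'esentations du groupe
lin\'eaire}, Pacific J. Math. 260 (2012), 515--525.
\bibitem{JPS} H.~Jacquet, I.~Piatetski-Shapiro, J.~Shalika, Conducteur des
repr\'esentations du groupe lin\'eaire, Math. Ann. 256 (1981), 199--214.
\bibitem{Lo} J.-L.~Loday, Cyclic homology, Springer, 1992.
\bibitem{Mi} P.~Mischenko, Invariant tempered distributions on the reductive $p$-adic group
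$GL_n(F_p)$, C.~R. Math. Rep. Acad. Sci. Canada 4 (1982), 123--127.
\bibitem{Mo} H.~R.~Morton, Symmetric products of the circle, Proc. Cambridge Philos. Soc.
63 (1967), 349--352.
\bibitem{Pl} R.~Plymen, The reduced $C^*$-algebra of the $p$-adic group $GL(n)$, J. Funct.
Anal. 72 (1987), 1--12.
\bibitem{Si} B.~Simon, Orthogonal polynomials on the unit circle, Part 1, Amer. Math. Soc.,
2005.
\bibitem{So1} M.~Solleveld, Some Fr\'echet algebras for which the Chern character is an
isomorphism, $K$-Theory 36 (2005), 275--290; arXiv:math/0505282.
\bibitem{So2} M.~Solleveld, Periodic cyclic homology of reductive $p$-adic groups,
J. Noncommut. Geom. 3 (2009), 501--558.
\bibitem{So3} M.~Solleveld, Hochschild homology of reductive $p$-adic groups,
arXiv:2203.06435.
\bibitem{Wal} J.-L.~Waldspurger, La formule de Plancherel pour les groupes $p$-adiques
(d'apr\`es Harish-Chandra), J. Inst. Math. Jussieu 2 (2003), 235--333.
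\bibitem{Was} A.~Wassermann, Cyclic cohomology of algebras of smooth functions on
orbifolds, London Math. Soc. Lecture Notes 135 (1988), 229--244.
\bibitem{Ze} A.~Zelevinsky, Induced representations of reductive $\mathfrak p$-adic groups
II, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 165--210.
\end{thebibliography}}

\end{document}
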